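\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\up{\mathord{\uparrow}}
\def\down{\mathord{\downarrow}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Monotone self-maps and bounded width]{The monoid of monotone self-maps of a poset\\and the automorphism conjecture for bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the monoid of monotone self-maps of a finite poset of bounded width with its automorphism group. We first estimate the number of monotone maps between certain posets. Then we turn to the automorphism conjecture of Rival and Rutkowski, which predicts that the proportion of automorphisms tends to zero as the poset grows, and which is known up to width $11$. We prove it for graded posets of any fixed width, with exponential decay. We also show that it is false for posets of bounded width in general: there are arbitrarily large posets of width at most an absolute constant, with a minimum and a maximum, in which the proportion of automorphisms stays above a positive constant. We close with two problems.
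\end{abstract}

\maketitle

\section{Introduction}
Counting monotone maps is a classical theme in the theory of partially ordered sets (posets). Maps into a chain are the subject of Stanley's theory of $P$-partitions \cite{stanley}. The monoid $\End(P)$ of monotone maps from a poset $P$ to itself was studied by Duffus, R\"odl, Sands and Woodrow \cite{DRSW}, who showed that it is always exponentially large. This paper is concerned with how much of $\End(P)$ can be taken up by the automorphism group $\Aut(P)$.

Rival and Rutkowski \cite[Problem 3]{RR} asked whether
$$
\lim_{n\to\infty}\ \max_{|P|=n}\ \frac{|\Aut(P)|}{|\End(P)|}=0.
$$
The affirmative answer is known as the \emph{automorphism conjecture}, or endomorphism conjecture. It has been proved for lattices \cite{LW}, for posets of bounded height with a minimum \cite{bona}, for series-parallel posets \cite{S05}, and for posets of dimension $2$ and interval orders \cite{S21}. In the other direction, \cite{S05} contains arbitrarily large posets for which the ratio exceeds $0.5244^{|P|}$.

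Our motivating problem is the case of bounded width, on which recent work has concentrated. B\'ona and Martin \cite{BM} proved the conjecture for graded posets with at most four elements of each rank, and so for graded posets of width at most $4$. Schr\"oder \cite{S22} proved it for all posets of width at most $11$; see also \cite{S23}. Here the automorphism group embeds in a product of symmetric groups of bounded degree, and it is natural to expect that these theorems extend to every width.

In this paper we decide the question. For graded posets the conjecture holds in every fixed width. Without the grading it does not: there are constants $w$ and $c>0$, and arbitrarily large posets of width at most $w$, with $|\Aut(P)|\ge c\,|\End(P)|$. In particular the conjecture itself is false.

The elementary proof of Lemma~\ref{lem:layers} is phrased in terms of the chain case of the expansion of a natural-valued monotone function along a near-chain of upper sets, on which Bruns, Garc\'ia-S\'anchez and Moci \cite{BGM} base their description of the monoid of these functions; see \cite{FR} for the version for $P$-partitions. The lemma shows that a short target forces a monotone map to be constant on most of a tall source. From this we obtain a finite family of posets, each with many automorphisms and with few maps to the others. We stack them in parallel strands, following a variant of the synchronization strings of Haeupler and Shahrasbi \cite{HS}, so that little is gained by sliding a strand along itself or onto another one. Long relations between the strands then force every deviation from an automorphism to spread, and an argument in the manner of Peierls \cite{peierls} bounds the total number of deviating maps.
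\medskip

Here is the plan. In Section~\ref{sec:maps} we draw two consequences from the expansion into upper sets (Lemma~\ref{lem:layers}), introduce the pieces of our construction, and bound the number of monotone maps defined on them (Proposition~\ref{prop:types}).

In Section~\ref{sec:width} we consider posets of bounded width. We begin with the graded case (Theorem~\ref{th:graded}). Then we construct the counterexamples, describe where an endomorphism can differ from an automorphism (Lemmas~\ref{lem:loose}--\ref{lem:matched}), and count the endomorphisms (Proposition~\ref{prop:count} and Theorem~\ref{th:main}). Two open problems conclude the paper.

\section{Monotone maps between partially ordered sets}\label{sec:maps}

All posets are finite, $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. A map $f$ between posets is \emph{monotone} if $p\le q$ implies $f(p)\le f(q)$, and \emph{strictly monotone} if $p<q$ implies $f(p)<f(q)$. For a subset $C$ of a poset we write $\up C$ and $\down C$ for the upper set and the lower set it generates, and $\chi_C$ for its indicator function. We write $C<C'$ if every element of $C$ is below every element of $C'$. The \emph{width} of a poset is the largest size of an antichain.

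By \cite[Proposition 3]{BGM}, a monotone function $\varphi:Z\to\NN$ is a sum of indicator functions of irreducible upper sets that are pairwise nested or disjoint, and this expression is unique. It is found by subtracting the indicator function of the support over and over. We only need the case in which $Z$ is a chain. If the values of $\varphi$ are at most $h$, the expression is then
\begin{equation}\label{eq:layers}
\varphi=\chi_{V_1}+\dots+\chi_{V_h},\qquad V_i=\{z\in Z\mid \varphi(z)\ge i\},
\end{equation}
where we allow empty upper sets.

\begin{lemma}\label{lem:layers}
Let $Z=\{z_0<\dots<z_r\}$ be a chain in a poset $X$, and let $h\in\NN$.
\begin{enumerate}[1.]
\item There are at most $2^{|Z|+h}$ monotone functions $Z\to\{0,\dots,h\}$.
\item Let $f:X\to Y$ be monotone. Suppose that $f(Z)$ lies in a subposet of $Y$ that has a strictly monotone function $\gamma$ with values in $\{0,\dots,h\}$. Then $f$ is constant on the interval $[z_{t-1},z_t]$ for all but at most $h$ indices $t\in[r]$.
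\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:layers}, the functions in 1 correspond to multisets of $h$ upper sets of $Z$. There are $\binom{|Z|+h}{h}$ of these.

For 2, apply \eqref{eq:layers} to $\varphi=\gamma\circ f|_Z$. Each $V_i$ contains $z_t$ without containing $z_{t-1}$ for at most one $t$. Hence $\varphi(z_{t-1})=\varphi(z_t)$ for all but at most $h$ indices. For these indices $f(z_{t-1})=f(z_t)$, because $\gamma$ is strictly monotone, and so $f$ is constant on the interval.
\end{proof}

\subsection{Blocks, towers and units}
For $k\ge2$, the \emph{block} $B_k$ has elements $\alpha_i,\alpha_i',\beta_i,\beta_i'$, for $i\in[k]$, and relations
$$
\alpha_i<\beta_i,\qquad \alpha_i'<\beta_i,\qquad \alpha_i'<\beta_i',\qquad \alpha_i<\beta_j'\quad (i\ne j).
$$
Its \emph{cells} are the four antichains $\{\alpha_i\}_i$, $\{\alpha_i'\}_i$, $\{\beta_i\}_i$ and $\{\beta_i'\}_i$. Thus it is made of three matchings and the complement of a matching, the two patterns that also govern the max-locked posets of \cite{S22}.

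\begin{example}
The block $B_2$ is the crown with Hasse diagram
\begin{center}
\begin{tikzpicture}[x=1.9cm,y=1.6cm]
\node (a1) at (0,0) {$\alpha_1$};
\node (c1) at (1,0) {$\alpha_1'$};
\node (a2) at (2,0) {$\alpha_2$};
\node (c2) at (3,0) {$\alpha_2'$};
\node (b1) at (0,1) {$\beta_1$};
\node (d1) at (1,1) {$\beta_1'$};
\node (b2) at (2,1) {$\beta_2$};
\node (d2) at (3,1) {$\beta_2'$};
\draw (a1)--(b1)--(c1)--(d1)--(a2)--(b2)--(c2)--(d2)--(a1);
\end{tikzpicture}
\end{center}
The monotone self-maps that send each cell into itself are the identity and the exchange of the indices $1$ and $2$.
\end{example}

The \emph{tower} $T(r,k)$ is the ordinal sum
$$
\{z_0\}<B_k<\{z_1\}<\dots<\{z_{r-1}\}<B_k<\{z_r\}
$$
with $r$ blocks. The chain $z_0<\dots<z_r$ is its \emph{spine}. The tower has a strictly monotone function with values in $\{0,\dots,3r\}$.

The \emph{unit} $U(m,r,k)$ is the disjoint union of $m$ copies of $T(r,k)$, with a new minimum and a new maximum added. Its cells are the cells of its blocks and the singletons formed by the remaining elements.

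\begin{lemma}\label{lem:rigid}
The monotone self-maps of $U(m,r,k)$ that send each cell into itself are automorphisms. They form a group of order $(k!)^{mr}$.
\end{lemma}

\begin{proof}
Consider such a map $f$ on one block, and write $f(\alpha_i)=\alpha_{\pi(i)}$. The first three relations give in turn $f(\beta_i)=\beta_{\pi(i)}$, $f(\alpha_i')=\alpha'_{\pi(i)}$ and $f(\beta_i')=\beta'_{\pi(i)}$. The fourth gives $\pi(i)\ne\pi(j)$ for $i\ne j$. Conversely, any choice of one permutation $\pi$ for each block defines an automorphism.
\end{proof}

\subsection{Units of different types}
We fix
$$
b=1000,\qquad s=b\cdot 32^{b}.
$$
For an integer $\kappa\ge2$ and $i\in[s]$ we set
$$
k_i=\kappa^{b^i},\qquad r_i=b^{2(s-i)+1},\qquad m_i=b^ik_s/k_i,\qquad N=b^{2s+1}k_s\log\kappa .
$$
The tower $T_i=T(r_i,k_i)$ and the unit $U_i=U(m_i,r_i,k_i)$ are said to have \emph{type} $i$. Let $G_i$ be the group of Lemma~\ref{lem:rigid} for $U_i$, and let $u=\max_i|U_i|$. As the type increases, the towers become thicker and shorter. More precisely,
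\begin{equation}\label{eq:param1}
m_ir_ik_i\log k_i=N,\qquad r_i\log k_i\ge b\log k_s,
\end{equation}
and for $i<j$ we have
\begin{equation}\label{eq:param2}
\log k_j\ge b\log k_i,\qquad r_i\log k_i\ge b\,r_j\log k_j .
\end{equation}

An \emph{assembly} is a poset $P$ with a partition into \emph{parts} and a function $\tau:P\to\ZZ$, the \emph{time}, subject to the following conditions. Each part is a single element or a copy of some $U_i$. The time is constant on each part, and $\tau(p)<\tau(q)$ whenever $p<q$ lie in different parts.

\begin{proposition}\label{prop:types}
If $\kappa$ is large enough, then the following hold for all $i\in[s]$.
\begin{enumerate}[1.]
\item $\log|G_i|\ge 9N/10$ and $\log(128u^2)\le N/b$.
\item Let $J=[p,q]$ be an interval in an assembly, let $d=\tau(q)-\tau(p)$, and suppose that $|J|\le u(d+1)^2$. Then there are at most $2^{5N+25(d+1)N/b}$ monotone maps $U_i\to J$. At most $2^{25(d+1)N/b}$ of them have an image that meets no unit of type $i$.
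\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa\to\infty$; all error terms will be independent of $J$ and $d$. We have $k_s\le u=O(k_s)$. Hence $u=o(N)$ and $\log u=(1+o(1))\log k_s$. Also $\log|T_j|=(1+o(1))\log k_j$ for all $j$. By Stirling's formula $\log|G_i|=(1-o(1))N$, and 1 follows.

For 2, call \emph{piece} a tower of the assembly or an element that lies in no tower. An element between two elements of a piece belongs to that piece. A chain in $J$ meets at most $d+1$ parts, and therefore at most $d+1$ towers and at most $3(d+1)$ pieces.

To specify a monotone map $U_i\to J$, we first choose the images of the elements outside the blocks. Now consider one tower of $U_i$. Its spine is mapped to a chain, and the elements of the spine that go to a given piece are consecutive. Call a block \emph{crossing} if its two neighbors on the spine go to different pieces. The tower has at most $3(d+1)$ crossing blocks. Every other block is mapped into the piece that contains the images of its neighbors. If this piece is a single element there is nothing to choose. If it is a tower of type $j$, then by Lemma~\ref{lem:layers} there is a choice for at most $\min(r_i,3r_j)$ of the blocks mapped into it, and each of them has at most $|T_j|^{4k_i}$ possible maps.

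For the elements outside the blocks and those in crossing blocks we use the bound $u(d+1)^2$ on the number of images. The factors $(d+1)^2$ contribute at most $(d+1)^{2u}\le 2^{2ud}$ in total. By \eqref{eq:param1} and \eqref{eq:param2}, the remaining contributions to the logarithm of the number of maps are at most:
\begin{itemize}
\item for the elements outside the blocks,
$$(m_i(r_i+1)+2)\log u=o(N);$$
\item for the crossing blocks,
$$12(d+1)m_ik_i\log u\le(12+o(1))(d+1)N/b;$$
\item for the blocks mapped into towers of types other than $i$,
$$4(d+1)m_ik_i\max_{j\ne i}\bigl(\min(r_i,3r_j)\log|T_j|\bigr)\le(12+o(1))(d+1)N/b;$$
\item for the blocks mapped into towers of type $i$,
$$4m_ir_ik_i\log|T_i|=(4+o(1))N.$$
\end{itemize}
The last term is absent if the image meets no unit of type $i$. Since $2ud=o(N)d$, both bounds follow.
\end{proof}

From now on $\kappa$ is fixed so that Proposition~\ref{prop:types} holds.

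\section{Endomorphisms of posets of bounded width}\label{sec:width}

\subsection{Graded posets}
A poset is \emph{graded} if all its maximal chains have the same number $h+1$ of elements. It then has a rank function with values $0,\dots,h$, which increases by $1$ along each cover relation. For a positive integer $w$ we set $L(w)=(w+1)^{2w^2}$.

\begin{lemma}\label{lem:collapse}
Let $P$ be a graded poset of width at most $w$, let $L=L(w)$, and let $0\le t_0\le h-L$. Let $R$ be the set of elements of rank strictly between $t_0$ and $t_0+L$. Then some endomorphism of $P$ fixes every element outside $R$ and maps $R$ into itself non-injectively.
\end{lemma}

\begin{proof}
By Dilworth's theorem \cite{dilworth}, $P$ is the union of $w$ maximal chains, not necessarily disjoint. Let $c_i(t)$ be the element of rank $t$ in the $i$th chain. For an interval of integers $W$, set
$$
E(W)=\{(i,j)\mid c_i(t)<c_j(t+1)\text{ for some }t\in W\}.
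$$
Let $n=(w+1)^2$. Start with $W=\{t_0,\dots,t_0+L-1\}$ and cut it into $n$ intervals of equal length. If one of them has a smaller set $E$, replace $W$ by it and repeat. Since $E$ is never empty, there are fewer than $w^2$ replacements. We end with $W=\{t_1,\dots,t_2-1\}$, cut into $n$ intervals of some length $\ell\ge1$, each of which has the same set $E$ as $W$.

Let $\preceq$ be the preorder on $[w]$ generated by $E(W)$. It has two properties.
\begin{enumerate}[(i)]
\item If $c_i(t)\le c_j(t')$ and $t_1\le t\le t'\le t_2$, then $i\preceq j$.
\item If $i\preceq j$ and $0\le a\le n-w$, then $c_i(t_1+a\ell)\le c_j(t_1+(a+w)\ell)$.
\end{enumerate}
For (i), follow a saturated chain if $t<t'$. If $t=t'$, the two elements are equal, and an adjacent rank shows that $(i,j)\in E(W)$. For (ii), join $i$ to $j$ by fewer than $w$ pairs of $E(W)$, and realize them in successive intervals of length $\ell$.

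List the equivalence classes of $\preceq$ along a linear extension. Choose $i_\nu$ in the $\nu$th class, and set $p_\nu=c_{i_\nu}(t_1+\nu w\ell)$. For $t_1<t<t_2$, send $c_i(t)$ to $p_\nu$, where $\nu$ is the number of the class of $i$, and fix all other elements. This is well defined by (i). It maps $R$ into itself, and it identifies $c_1(t_1+1)$ with $c_1(t_1+2)$.

It remains to check the cover relations $c_i(t)<c_j(t+1)$ with $t\in W$, for which $i\preceq j$. The two images can be written as $c_{i'}(t_1+aw\ell)$ and $c_{j'}(t')$, with $i'$ equivalent to $i$ and $j'$ equivalent to $j$. Either they are the same $p_\nu$, or $t'\ge t_1+(a+1)w\ell$. In the second case (ii) applies.
\end{proof}

If there is only one class, this map contracts a range of ranks to a single element, as in \cite{BM}. We also take from \cite{BM} the idea of composing such maps with automorphisms.

\begin{theorem}\label{th:graded}
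Let $P$ be a graded poset of width at most $w$, with ranks $0,\dots,h$, and let $L=L(w)$. Then
$$
|\End(P)|\ge\bigl(1+(w!)^{-L}\bigr)^{\lfloor h/L\rfloor}\,|\Aut(P)|.
$$
Since $h+1\ge|P|/w$, the automorphism conjecture holds for graded posets of any fixed width, and the ratio decays exponentially in $|P|$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:collapse}, applied to $t_0=0,L,2L,\dots$, gives $\lfloor h/L\rfloor$ endomorphisms with pairwise disjoint sets $R$. For a subset $S$ of these endomorphisms, let $e_S$ be their product. If $\phi\in\Aut(P)$, then the fibers of $\phi\circ e_S$ determine $S$. If $\phi\circ e_S=\phi'\circ e_S$, then $\phi^{-1}\phi'$ fixes all elements outside fewer than $L$ ranks for each member of $S$. Automorphisms preserve ranks, so at most $(w!)^{L|S|}$ of them have this property. Thus $S$ accounts for at least $|\Aut(P)|\,(w!)^{-L|S|}$ endomorphisms. Now sum over $S$.
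\end{proof}

\subsection{Words with few coincidences}
We now prepare the counterexample. The next lemma is a variant, for weakly increasing maps, of the self-matching property of synchronization strings \cite{HS}. The proof uses the counting method of Rosenfeld \cite{rosenfeld}.

\begin{lemma}\label{lem:word}
For every $T$ there is a word $\sigma:[T]\to[32^b]$ with the following property. Let $I\subseteq[T]$ be an interval, let $A\subseteq I$, and let $\varphi:A\to I$ be a weakly increasing map such that $\varphi(t)\ne t$ and $\sigma(\varphi(t))=\sigma(t)$ for all $t\in A$. Then $|A|\le|I|/b$.
\end{lemma}

\begin{proof}
Set $Q=32^b$, and let $W_T$ be the number of words of length $T$ with this property, so that $W_0=1$. We show by induction that $W_{T+1}\ge QW_T/2$.

Extend one of these words by a letter. If the property fails, it fails on a final interval $I$, say of length $\ell$. By Lemma~\ref{lem:layers} there are at most $8^\ell$ pairs $(A,\varphi)$ for this $I$. A weakly increasing map without fixed points has no periodic orbits. Hence the pairs $\{t,\varphi(t)\}$ are the $|A|>\ell/b$ edges of a forest, and there are at most $Q^{\ell-\ell/b}=(Q/32)^\ell$ possibilities for the letters on $I$. By induction there are at most $W_{T+1-\ell}\le(2/Q)^{\ell-1}W_T$ possibilities for the earlier letters. So among the $QW_T$ extensions at most
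$$
\sum_{\ell\ge1}8^\ell(Q/32)^\ell(2/Q)^{\ell-1}W_T=QW_T/2
$$
fail.
\end{proof}

\subsection{The posets $P_T$}
Set
$$
K=b(4u+2),\qquad \Lambda=[u]\times\{+1,-1\}\times\ZZ/2\ZZ,\qquad \Gamma=\bigl(\ZZ/(2K+1)\ZZ\bigr)^{\Lambda},
$$
and denote by $e_\lambda$, $\lambda\in\Lambda$, the standard generators of $\Gamma$. Let $M=|\Gamma|$ and $g_0=3b^M$. Note that $g_0\ge M$ and $g_0\ge2K+2$. Let $T\ge g_0$ be an integer. In what follows a \emph{constant} is a number that depends neither on $T$ nor on the endomorphism under consideration.

A \emph{site} is a pair $x=(j,t)\in\Gamma\times[T]$. Its \emph{time} is $t$, and its \emph{level} is
$$
g(x)=g(t)=\lfloor\log\min(t,T+1-t)\rfloor .
$$
There are at most $2^{g+1}M$ sites of level $g$. Since $2g^2\le2^{g-1}$ for $g\ge g_0$, levels vary slowly:
\begin{equation}\label{eq:slow}
\text{if $g(t)=g\ge g_0$ and $|t'-t|\le2g^2$, then $t'\in[T]$ and $|g(t')-g|\le1$.}
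\end{equation}

Number the elements of $\Gamma$ from $0$ to $M-1$, and let $\delta_j(t)$ be the digit of $t$ in base $b$ whose position is the number of $j$. Take $\sigma$ from Lemma~\ref{lem:word}, and identify $[32^b]\times\{0,\dots,b-1\}$ with $[s]$. At the site $x=(j,t)$ we place a unit $U_x$ of type $(\sigma(t),\delta_j(t))$. We denote its group from Lemma~\ref{lem:rigid} by $G_x$, and we number its cells by integers in $[u]$.

Let $x$ have level $g\ge g_0$, and let $C$ be the cell of $U_x$ with number $a$. For $\eta\in\{+1,-1\}$ set
$$
\lambda=(a,\eta,g\bmod 2),\qquad v=\eta\,(e_\lambda,g)\in\Gamma\times\ZZ .
$$
The sites $x+v,\dots,x+Kv$, which exist by \eqref{eq:slow}, are the \emph{upper guards} of $C$ if $\eta=+1$, and its \emph{lower guards} if $\eta=-1$. We call $\lambda$ their \emph{label}.

\begin{remark}\label{rem:label}
Suppose that sites of levels $g$ and $g'$ have a common guard with the same label. Then their times differ by at most $K\max(g,g')$, so $|g-g'|\le1$ by \eqref{eq:slow}. The label records the parity of the level. Hence $g=g'$, and the two sites use the same vector $v$.
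\end{remark}

The poset $P_T$ consists of the units $U_x$ and two more elements $\hat0$ and $\hat1$. Its order is generated by the following relations.
\begin{itemize}
\item[(O1)] The order of each unit.
\item[(O2)] $\{\hat0\}<U_{(j,1)}<\dots<U_{(j,T)}<\{\hat1\}$ for every $j\in\Gamma$.
\item[(O3)] $C<U_y$ if $y$ is an upper guard of the cell $C$, and $U_y<C$ if $y$ is a lower guard of $C$.
\end{itemize}
The set $S_j$ of elements that occur in (O2) for a given $j$ is a \emph{strand}. The relations (O3) are the \emph{links}. A link is \emph{issued} by the site that contains $C$, and it inherits the label $\lambda$ of the guard and the level $g$ of the issuing site. From its lower end to its upper end the site changes by $i(e_\lambda,g)$, where $i\in[K]$ is the \emph{multiplicity} of the link.

Let $\tau$ be $t$ on $U_{(j,t)}$, and set $\tau(\hat0)=0$ and $\tau(\hat1)=T+1$. The relations (O2) and (O3) strictly increase $\tau$. Therefore $P_T$ is a poset and an assembly. Every strand is an ordinal sum, so the width of $P_T$ is at most $Mu$. The group
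$$
G=\prod_xG_x
$$
preserves all cells, and so it is a subgroup of $\Aut(P_T)$.

A link advances the time by at least $g_0$. Hence
\begin{equation}\label{eq:hop}
\text{if $p<q$ lie in no common strand, then $\tau(q)-\tau(p)\ge g_0$.}
\end{equation}
Since $M\le g_0$, we obtain two bounds by considering separately $d<g_0$ and $d\ge g_0$. An element $p\ne\hat0$ is below or equal to at most $u(d+1)$ elements of time $\tau(p)+d$. An interval $[p,q]$ with $\tau(q)-\tau(p)=d$ has at most $u(d+1)^2$ elements. In particular Proposition~\ref{prop:types} applies to every interval of $P_T$.

The next lemma says that passing to the transitive closure does not blur the position of a cell, as seen from its guards.

\begin{lemma}\label{lem:exact}
Let $C$ be a cell of $U_x$, where $x=(j,t)$ has level $g\ge g_0$. If $y$ is an upper guard of $C$, then $S_j\cap\down U_y\subseteq\down C$. If $y$ is a lower guard of $C$, then $S_j\cap\up U_y\subseteq\up C$.
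\end{lemma}

\begin{proof}
We prove the first assertion; the second is dual. Write $y=x+i(e_\lambda,g)$, and let $p\in S_j\cap\down U_y$. If $\tau(p)<t$, then $p\in\down C$ by (O2). So assume that $\tau(p)\ge t$, and take a sequence of generating relations from $p$ to an element of $U_y$.

All its times lie between $t$ and $t+ig$. By \eqref{eq:slow}, its links have level $g-1$, $g$ or $g+1$. Hence their multiplicities add up to at most $ig/(g-1)\le2K$. Their total displacement in $\Gamma$ is $ie_\lambda$, and the generators of $\Gamma$ have order $2K+1$. It follows that all links have label $\lambda$ and that their multiplicities add up to $i$. By parity they all have level $g$.

The links therefore advance the time by exactly $ig$. So $\tau(p)=t$, and the first link starts in $U_x$. Because it has label $\lambda$, it is issued by $x$ and starts in $C$. Thus $p\in\down C$.
\end{proof}

\subsection{The defects of an endomorphism}
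Fix $f\in\End(P_T)$. A site $x$ is \emph{intact} if $f$ maps each cell of $U_x$ into itself, and \emph{defective} otherwise. A defective site is \emph{lost} if $f(U_x)\cap U_x=\emptyset$, and \emph{loose} otherwise. Let $D$ be the set of defective sites.

Let $c$ belong to a cell $C$ in the strand $S_j$. We say that $f$ \emph{raises} $c$ if $f(c)\in S_j\setminus\down C$, and that $f$ \emph{lowers} $c$ if $f(c)\in S_j\setminus\up C$.

\begin{lemma}\label{lem:local}
Let $x=(j,t)$ be a site of level $g\ge g_0$.
\begin{enumerate}[1.]
\item Suppose that $t_-<t<t_+$, that $t_+-t_-\le g-2$, and that neither $(j,t_-)$ nor $(j,t_+)$ is lost. Then $f(U_x)\subseteq S_j$. If moreover $x$ is defective, then $f$ raises or lowers some element of $U_x$.
\item Suppose that $f$ raises an element of a cell $C$ of $U_x$, and let $y$ be an upper guard of $C$. Then $y$ is lost, and $f$ raises every element of $U_y$ whose image lies in the strand of $y$. The dual statement holds for lowered elements and lower guards.
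\end{enumerate}
\end{lemma}

\begin{proof}
In 1, every element of $f(U_x)$ lies between an element of $U_{(j,t_-)}$ and an element of $U_{(j,t_+)}$. By \eqref{eq:slow}, a link issued in this range of times advances the time by at least $g-1$, so it does not fit in the range. Hence $f(U_x)\subseteq S_j$. The last claim holds because $\down C\cap\up C=C$ for every antichain $C$.

For 2, let $c\in C$ be raised. Then $f(c)\notin\down U_y$ by Lemma~\ref{lem:exact}. Every $c'\in U_y$ satisfies $f(c')\ge f(c)$, and so $f(c')\notin\down U_y$. This gives both claims.
\end{proof}

A loose unit may have far more images than it has automorphisms. Fortunately loose sites are rare.

\begin{lemma}\label{lem:loose}
At most $|D|/b$ loose sites have level at least $g_0$.
\end{lemma}

\begin{proof}
Let $x$ be such a site. We claim that $x+v,\dots,x+Kv$ are all lost, either for one of the two vectors $v=(0,\pm1)$ or for a vector $v$ that defines guards of a cell of $U_x$. Indeed, if neither of the vectors $(0,\pm1)$ works, then part 1 of Lemma~\ref{lem:local} applies, since $2K\le g_0-2$. The claim then follows from part 2.

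Choose such a $v$ for every $x$. Sort the sites $x$ into $|\Lambda|+2=4u+2$ classes, according to the label of the guards or the sign in $(0,\pm1)$. Suppose that $x$ and $x'$ are in the same class and that $x+iv=x'+i'v'$, with $1\le i\le i'\le K$. Then $v=v'$ by Remark~\ref{rem:label}. If $i<i'$, then $x=x'+(i'-i)v$ is lost, which is false. Hence $x=x'$.

So within one class the sets of $K$ lost sites are pairwise disjoint, and the class has at most $|D|/K$ members. Finally, $(4u+2)/K=1/b$.
\end{proof}

We now define a graph on the sites. Join $x$ to $x\pm(0,1)$, whenever these are sites, and to the first upper guard and the first lower guard of each cell of $U_x$. By Remark~\ref{rem:label}, a site is the first guard of at most one site for each label. Therefore all degrees are at most $2+2u+4u\le8u$.

\begin{lemma}\label{lem:component}
Let $x\in D$ have level $g>g_0$. Then the component of $x$ in the graph induced on $D$ has at least $g-4$ sites.
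\end{lemma}

\begin{proof}
Suppose that the component $Y$ has at most $g-5$ sites. By \eqref{eq:slow}, an edge at a site of level at most $g+1$ changes the time by at most $g+2$. Since $g(g+2)\le2g^2$, induction along paths from $x$ shows that all sites of $Y$ have level $g-1$, $g$ or $g+1$.

Let $y\in Y$. The nearest sites before and after $y$ in its strand that are not in $Y$ exist by \eqref{eq:slow}, and they are intact. Their times differ by at most $g-4\le g(y)-2$. By Lemma~\ref{lem:local}, $f$ maps $U_y$ into its own strand, and it raises or lowers an element of $U_y$.

Suppose that some site of $Y$ contains a raised element; the other case is dual. Choose such a site with the largest time, and let $y'$ be the first upper guard of the cell of the raised element. By Lemma~\ref{lem:local}, $y'$ is lost, and so $y'\in Y$. Hence $U_{y'}$ is mapped into its own strand, and by the same lemma its elements are raised. But $y'$ has a larger time, a contradiction.
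\end{proof}

It is convenient to write $U_{(j,0)}=\{\hat0\}$ and $U_{(j,T+1)}=\{\hat1\}$. A \emph{run} of the strand $S_j$ is a maximal interval $I\subseteq\{0,\dots,T+1\}$ that contains no time of an intact site of $S_j$. The lengths of all runs of all strands add up to $|D|+2M$.

Given a run $I$ of length $\ell$, let $p_-$ be the maximum of the unit that precedes it, or $\hat0$ if $0\in I$. Let $p_+$ be the minimum of the unit that follows it, or $\hat1$ if $T+1\in I$. The extreme elements of an intact unit are fixed by $f$. Hence
\begin{equation}\label{eq:run}
f(U_{(j,t)})\subseteq[p_-,p_+]\quad\text{for } t\in I,\qquad \tau(p_+)-\tau(p_-)\le\ell+1.
\end{equation}
We call a defective site $x$ \emph{matched} if $f(U_x)$ meets a unit of the same type as $U_x$.

\begin{lemma}\label{lem:matched}
A run of length $\ell$ contains at most $5\ell/b$ sites that are both lost and matched.
\end{lemma}

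\begin{proof}
For each such site $(j,t)$, choose an element $q_t\in f(U_{(j,t)})$ that lies in a unit of the same type, and set $\varphi(t)=\tau(q_t)$. The elements $q_t$ increase weakly with $t$, and $\sigma(\varphi(t))=\sigma(t)$. By \eqref{eq:run} and Lemma~\ref{lem:word}, at most $(\ell+2)/b\le3\ell/b$ of these times satisfy $\varphi(t)\ne t$.

For each of the remaining times we have $q_t\in U_{(j',t)}$, with $j'\ne j$ and $\delta_{j'}(t)=\delta_j(t)$. Assume that there is at least one such time. Then $\ell+1\ge g_0$: either $\ell=T+2$, or \eqref{eq:hop} applies to $q_t$ and one of $p_-,p_+$.

List the remaining times in increasing order, and split the list into maximal groups of consecutive entries with the same $j'$. By \eqref{eq:hop}, successive groups are at least $g_0$ apart. So the number of groups is at most
$$
1+\ell/g_0\le3\ell/g_0=\ell/b^M.
$$
Among any $b^M$ consecutive integers, exactly $b^{M-1}$ satisfy $\delta_{j'}(t)=\delta_j(t)$. Hence a group that spans $n$ consecutive times has at most $(n+b^M)/b$ members. The spans are disjoint subintervals of the run, so all groups together have at most $2\ell/b$ members.
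\end{proof}

\subsection{The number of endomorphisms}

\begin{proposition}\label{prop:count}
There is a constant $c_1$ such that, for every set $D$ of sites, at most $c_1|G|\,2^{-N|D|/2}$ endomorphisms of $P_T$ have $D$ as their set of defective sites.
\end{proposition}

\begin{proof}
The set $D$ determines the runs and their elements $p_-$ and $p_+$. We specify an endomorphism $f$ in four steps.

First we choose $f$ on the intact units. By Lemma~\ref{lem:rigid} and Proposition~\ref{prop:types}, there are at most $\prod_{x\notin D}|G_x|\le|G|\,2^{-9N|D|/10}$ possibilities.

Second, for each run of length $\ell$ we choose the images of the minimum and the maximum of every $U_{(j,t)}$ in it. They form a weakly increasing sequence of $2\ell$ elements of $[p_-,p_+]$. By \eqref{eq:run} and Lemma~\ref{lem:layers}, there are at most $2^{3\ell+1}$ possibilities for their times. Given the times, we choose the elements in order, starting from $p_-$. A step that advances the time by $d$ has at most $u(d+1)\le u2^d$ possibilities. The only exception is a step that leaves $\hat0$, which has at most $uM$. So the run has at most
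$$
2^{3\ell+1}u^{2\ell}2^{\ell+1}\le(64u^2)^\ell
$$
possibilities, with an extra factor $M$ for each of the $M$ runs that contain $0$.

Third, we choose the set of matched sites, in at most $2^{|D|}$ ways. The number of sites of level less than $g_0$ is bounded by a constant. Hence, by Lemmas~\ref{lem:loose} and~\ref{lem:matched}, we need only consider sets whose size is at most $6|D|/b$ plus a constant.

Fourth, we choose $f$ on the defective units. The unit $U_x$ is mapped into the interval between the images of its minimum and its maximum. Let $d_x$ be the difference of the times of these images. By Proposition~\ref{prop:types} there are at most $2^{25(d_x+1)N/b}$ possibilities, with an extra factor $2^{5N}$ if $x$ is matched. By \eqref{eq:run}, the sum of $d_x+1$ over a run of length $\ell$ is at most $2\ell+1\le3\ell$.

The lengths of the runs add up to $|D|+2M$. So, up to an additive constant, the logarithm of the number of possibilities in the last three steps is at most
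$$
|D|\bigl(\log(128u^2)+75N/b+30N/b\bigr)\le106N|D|/b .
$$
Since $9/10-106/b>1/2$, the assertion follows.
\end{proof}

\begin{theorem}\label{th:main}
There are constants $w$ and $c>0$, and arbitrarily large finite posets $P$ of width at most $w$, with a minimum and a maximum, such that
$$
|\Aut(P)|\ge c\,|\End(P)|.
$$
Thus the automorphism conjecture fails for posets of bounded width.
\end{theorem}

\begin{proof}
We take the posets $P_T$ and $w=Mu$. Set $\rho=2^{-N/2}$. By Proposition~\ref{prop:types} we have $(8u)^2\rho\le1/4$.

Let $\mathcal Y$ be the family of nonempty connected sets $Y$ of sites such that $|Y|\ge g(x)-4$ for every $x\in Y$ of level greater than $g_0$. By Lemma~\ref{lem:component}, the set of defective sites of an endomorphism is a disjoint union of members of $\mathcal Y$. Hence Proposition~\ref{prop:count} gives
$$
\frac{|\End(P_T)|}{|G|}\le c_1\prod_{Y\in\mathcal Y}\bigl(1+\rho^{|Y|}\bigr)\le c_1\exp\Bigl(\sum_{Y\in\mathcal Y}\rho^{|Y|}\Bigr).
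$$
A connected set of $n$ sites that contains $x$ is the set of vertices of a closed walk of length $2n-2$ from $x$. So there are at most $(8u)^{2n}$ such sets. It follows that the members of $\mathcal Y$ containing a given site of level $g$ contribute at most $\sum_{n\ge1}4^{-n}<1$ to the sum if $g\le g_0$. If $g>g_0$, they contribute at most $\sum_{n\ge g-4}4^{-n}\le4^{5-g}$. Therefore
$$
\sum_{Y\in\mathcal Y}\rho^{|Y|}\le\sum_{g\le g_0}2^{g+1}M+\sum_{g>g_0}2^{g+1}M\,4^{5-g},
$$
and the right hand side is a finite constant. Since $G\subseteq\Aut(P_T)$ and $|P_T|\ge T$, the theorem is proved.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:graded} uses that a cover relation changes the rank by only $1$. This allows a bounded range of ranks to be collapsed without disturbing the rest of the poset. In $P_T$ the links become longer as one moves away from the two ends, and by Lemma~\ref{lem:component} no modification of bounded size is possible far from the ends.
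\end{remark}

We made no attempt to keep the width in Theorem~\ref{th:main} small, and it is enormous. By \cite{S22} it cannot be brought below $12$.

\begin{problem}
Find the least $w$ such that the automorphism conjecture fails for posets of width at most $w$.
\end{problem}

A graded poset with boundedly many elements of each rank can have large width, and then Theorem~\ref{th:graded} does not apply. By \cite{BM}, the answer to the following question is affirmative for $k\le4$.

\begin{problem}
For a fixed $k$, does the automorphism conjecture hold for graded posets with at most $k$ elements of each rank?
\end{problem}

\end{document}
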